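\documentclass[12pt]{amsart}
\usepackage{geometry,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\def\CC{\mathbb{C}}
\def\OO{\mathcal O}
\def\FF{\mathcal F}
\def\KK{\mathcal K}
\def\JJ{\mathcal J}
\def\NN{\mathcal N}
\def\bx{\mathbf{x}}
\def\bz{\mathbf{z}}
\def\bu{\mathbf{u}}
\def\sB{\mathsf{B}}
\def\sK{\mathsf{K}}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\pd}{pd}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Presentations of multiple point spaces in higher corank}
\author{Claude}
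\date{Autonomous unpublished manuscript}
\subjclass[2020]{58K20, 14C05, 13D02}

\begin{abstract}
For a map-germ $f\colon(\CC^n,0)\to(\CC^{n+1},0)$ of corank 1, Alt{\i}nta{\c s} and Mond presented $\OO_{D^{k+1}(f)}$ over $\OO_{D^k(f)}$ by a submatrix of a symmetric presentation $\Lambda$ of $f_*\OO_{\CC^n}$. We determine how much of this survives in higher corank. For $k=1$ and any corank, we give a square presentation built from $\Lambda$ and its first derivatives, and prove the two equalities of Fitting ideals that they left open. In corank 2 we obtain, for every $k$, a resolution of length one by maximal Cohen--Macaulay modules. The limits are sharp. For a stable germ of corank at least 2, $\OO_{D^3(f)}$ has no finite free resolution over $\OO_{D^2(f)}$, and for a stable germ of corank at least 3 it is not Cohen--Macaulay.
\end{abstract}

\maketitle

\section{Introduction}

The multiple point spaces of a finite map-germ $f\colon(\CC^n,0)\to(\CC^{n+1},0)$ form a tower of finite maps
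$$\cdots\to D^3(f)\to D^2(f)\to D^1(f)=(\CC^n,0)\to D^0(f)=(\CC^{n+1},0),$$
which governs the topology of the image of a stable perturbation (\cite{marar-mond}, \cite{goryunov-mond}). Here $D^k(f)$ parametrises ordered $k$-tuples $(\bx_1,\ldots,\bx_k)$ with a common image, and the projection $\pi^{k+1}_k$ drops the last point. We write $\OO_k$ for the local ring of $D^k(f)$ at the origin. Our subject is the structure of $\OO_{k+1}$ as an $\OO_k$-module.

For $k=0$ this is well understood. Let $q$ be the dimension of the local algebra $Q(f)$, and let $g=(g_0,\ldots,g_{q-1})^t$, with $g_0=1$, lift a basis of $Q(f)$. By \cite{mond-pellikaan} there is an exact sequence
\begin{equation}\label{Lambda}
0\to\OO_0^q\xrightarrow{\ \Lambda\ }\OO_0^q\xrightarrow{\ g^t\ }\OO_1\to0
\end{equation}
with $\Lambda$ symmetric. We number its rows and columns from $0$, and denote its pull-back to any $D^k(f)$ by the same letter. Suppose that $f$ is generically one-to-one of corank 1, that $g_i=y^i$, and that the multiple point spaces have the expected dimension. Alt{\i}nta{\c s} and Mond \cite{am} proved that $\OO_{k+1}$ then has a free resolution of length one over $\OO_k$, whose matrix $\Lambda^k_k$ is obtained by deleting the first $k$ rows and columns of $\Lambda$. They also gave a germ of corank 2 for which no matrix pulled back from the target presents $\OO_2$ over $\OO_1$.

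The missing ingredient turns out to be the derivative of $\Lambda$. Let $Y_0,\ldots,Y_n$ be coordinates on the target, and put $\partial_j=\partial/\partial Y_j$. If $f$ has corank $c$, we choose coordinates and generators so that
\begin{equation}\label{form}
f(\bu,\bz)=\bigl(\phi_0(\bu,\bz),\ldots,\phi_c(\bu,\bz),\bu\bigr),\qquad \bz\in\CC^c,\qquad g_i=z_i\quad(1\le i\le c).
\end{equation}

\begin{mainthm}
Let $f\colon(\CC^n,0)\to(\CC^{n+1},0)$ be a finite, generically one-to-one map-germ of corank $c$, written as in \eqref{form}.
\begin{enumerate}
\item[(i)] Let $\Theta$ be the matrix obtained from $f^*\Lambda$ by replacing its first $c+1$ columns with $f^*(\partial_0\Lambda)g,\ldots,f^*(\partial_c\Lambda)g$. Then, for every $c$, there is an exact sequence
$$0\to\OO_1^q\xrightarrow{\ \Theta\ }\OO_1^q\xrightarrow{\ g(\bx_2)^t\ }\OO_2\to0 .$$
\item[(ii)] Let $c\le2$ and $k\ge1$, and suppose that $D^k(f)$ and $D^{k+1}(f)$ have dimensions $n-k+1$ and $n-k$. Then both are Cohen--Macaulay, and there is an exact sequence
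$$0\to\FF_k\to\OO_k^q\xrightarrow{\ g(\bx_{k+1})^t\ }\OO_{k+1}\to0$$
in which $\FF_k$ is a maximal Cohen--Macaulay $\OO_k$-module. If $f$ is stable, $\FF_k$ is the reflexive hull of
$$\FF_k'=\Lambda\,\OO_k^q+\sum_{j=0}^n(\partial_j\Lambda)\cdot\ker\bigl(\Lambda\colon\OO_k^q\to\OO_k^q\bigr).$$
In general it is the restriction of the corresponding module of a stable unfolding.
\item[(iii)] Let $f$ be stable. If $c\ge2$, then $\OO_3$ has infinite projective dimension over $\OO_2$. If $c\ge3$, then $\OO_3$ is not Cohen--Macaulay, and $\FF_2$ is not maximal Cohen--Macaulay.
\end{enumerate}
\end{mainthm}

The proof is completed in Section \ref{sect-main}. By (iii), freeness cannot be restored in (ii), and the bound on the corank there cannot be raised.

The submatrix $\Lambda^k_k$ also has a counterpart in corank 2. Let $\KK_k\subset\OO_k^q$ be the kernel of the $k\times q$ matrix $\Gamma=(g_i(\bx_a))$. Let $\JJ_{k+1}\subset\OO_{k+1}$ be the ideal of functions that vanish wherever $\bx_{k+1}$ equals one of $\bx_1,\ldots,\bx_k$. For stable $f$ of corank at most 2, we show in Theorem \ref{thm-sym} that $\Lambda$ induces an exact sequence
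\begin{equation}\label{sym}
0\to\KK_k^*\xrightarrow{\ \Lambda\ }\KK_k\to\JJ_{k+1}\to0 .
\end{equation}
In corank 1 this is the sequence of \cite{am}.

Kleiman, Lipman and Ulrich \cite[Lemma 3.9]{klu-curv} proved that in corank 1
\begin{equation}\label{fitt}
\Fitt_i(f^*f_*\OO_{\CC^n})=\Fitt_{i-1}\bigl((\pi^2_1)_*\OO_{D^2(f)}\bigr)
\end{equation}
for all $i\geq1$. In corank 2 this can fail for $i=3$ \cite[Example 3.6]{am}, and its validity for $i=1,2$ is left open in \cite{am}. We prove both cases, in every corank, in Theorem \ref{thm-fitt}. The case $i=1$ was known for finitely determined germs with $n=3$ \cite{altintas}, and is close to an equality of cycles proved in \cite{klu-cycle}. The new case is $i=2$.

Nu\~no-Ballesteros and Pe\~nafort-Sanchis \cite[Open Problem 1]{np} asked whether $D^k(f)$ is Cohen--Macaulay whenever it has the expected dimension, as it is for $k=2$ and in corank 1. Theorem \ref{thm-cm} answers yes in corank 2, for any target dimension, and Theorem \ref{thm-notcm} answers no in general. These statements concern the ordered spaces $D^k(f)$, and not the subschemes of the source or target defined by Fitting ideals.

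Part (ii) rests on a vanishing theorem, which we deduce in Appendix \ref{app} from a theorem of Ginzburg \cite{ginzburg}. The description of $\FF_k$ involves a reflexive hull, and we do not obtain a closed list of generators for it when $k\ge2$. We prove \eqref{sym} for stable germs only.

\section{Background}

\subsection{Multiple point spaces}
Call a $k$-tuple \emph{strict} if its members are distinct and have the same image. For a stable germ, $D^k$ is the closure of the set of strict $k$-tuples, with its reduced structure. For any finite $f\colon(\CC^n,0)\to(\CC^p,0)$, the space $D^k(f)$ is the fibre over $0$ of $D^k(F)$, where $F$ is a stable unfolding (\cite{gaffney}, \cite{np}). Its \emph{expected dimension} is $kn-(k-1)p$. We use the following facts for $p=n+1$, and refer to \cite{mn} for the general theory of stable germs.

\begin{enumerate}
\item[(M1)] (\cite{mond87}, \cite{np}) Write $f(\bx_2)-f(\bx_1)=\alpha\cdot(\bx_2-\bx_1)$ with $\alpha$ an $(n+1)\times n$ matrix. Then $D^2(f)$ is defined by the components of $f(\bx_2)-f(\bx_1)$ and the maximal minors of $\alpha$. It is Cohen--Macaulay if it has dimension $n-1$.
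\item[(M2)] (\cite{marar-mond}, \cite[Chapter 9]{mn}) Near a tuple of points of corank at most 1, $D^k(f)$ is defined by divided differences. Explicitly, suppose that $f=(\phi_0(\bu,y),\phi_1(\bu,y),\bu)$ near $x$, that $(w_0,w_1,\bu)$ is the common image, and that the $y_a$ are the last coordinates of the members near $x$. The equations contributed by $x$ say that $\varpi=\prod_a(y-y_a)$ divides $\phi_0-w_0$ and $\phi_1-w_1$. If $f$ is stable, $D^k(f)$ is smooth at such tuples, and any set of equations $y_a=y_b$ cuts out a smooth subspace of the expected codimension.
\item[(M3)] If $f$ is stable, the points of corank at least $c$ form a set of codimension $c(c+1)$, or the empty set.
\end{enumerate}

We work with small representatives. A point of $D^k(f)$ is \emph{curvilinear} if every point in the fibre of $f$ over its image has corank at most 1. By (M3), if $f$ is stable the non-curvilinear points form a closed set of dimension at most $n-6$.

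\subsection{The derivative of a presentation}
Let $T$ be a local analytic algebra with a map $\OO_0\to T$, and let $y=(y_0,\ldots,y_n)$ be the image of $Y$. Put $S=T\{\bx\}$ and $C=S/(f(\bx)-y)=T\otimes_{\OO_0}\OO_1$. Then $g(\bx)^t$ identifies $\coker\Lambda(y)$ with $C$.

\begin{lem}\label{syz}
There is a $T$-linear isomorphism from $\ker\Lambda(y)$ to the Koszul homology $H_1(f(\bx)-y;S)$. It sends $\xi$ to the class of a syzygy whose entries, taken in $C$, are $g(\bx)^t\,\partial_j\Lambda(y)\,\xi$ for $j=0,\ldots,n$.
\end{lem}

\begin{proof}
By flatness, \eqref{Lambda} gives an exact sequence $0\to T\{Y\}^q\to T\{Y\}^q\to S\to0$. Take Koszul homology on $Y-y$, which is a regular sequence in $T\{Y\}$. The connecting map is an isomorphism $H_1(f(\bx)-y;S)\to\ker\Lambda(y)$. Write $\Lambda(Y)-\Lambda(y)=\sum(Y_j-y_j)\Lambda_j$, so that $\Lambda_j\equiv\partial_j\Lambda(y)$ modulo $(Y-y)$. For $\xi\in\ker\Lambda(y)$ we have $\Lambda(Y)\xi=\sum(Y_j-y_j)\Lambda_j\xi$. Hence $(g^t\Lambda_j\xi)_j$ is a syzygy, and the connecting map sends its class to $\xi$.
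\end{proof}

The same holds over a nearby point of the target, with $S$ replaced by a product over the points of the fibre.

\subsection{Flags of subschemes of the plane}\label{sect-flags}
The following construction of the derived flag Hilbert scheme is standard (cf.\ \cite{gnr}). Let $V=\CC^k$, with basis $e_1,\ldots,e_k$. Let $\sB$ be the group of invertible lower triangular matrices, $\mathfrak b$ its Lie algebra, and $\mathfrak n\subset\mathfrak b$ the strictly lower triangular matrices. Put $V_{>l}=\langle e_{l+1},\ldots,e_k\rangle$ and $V_l=V/V_{>l}$.

Let $U_k=\mathfrak b\times\mathfrak b\times V$, with points $(X_1,X_2,v)$. Let $\bz_a\in\CC^2$ be the pair of $a$-th diagonal entries of $X_1$ and $X_2$, and put $P_k=\CC[\bz_1,\ldots,\bz_k]$. Let $U_k^l\subset U_k$ be the open set on which the image of $v$ generates $V_l$ under $X_1$ and $X_2$.

Put $L=\ker(V_l\to V_{l-1})$. At every point of $U^{l-1}_k$ the map
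$$\Hom(V_{l-1},L)\to\Hom(V_{l-1},L)^2\oplus L,\qquad \xi\mapsto(\xi X_1-X_1\xi,\ \xi X_2-X_2\xi,\ \xi v)$$
is injective, because a module homomorphism that kills a generator is zero. Its cokernel is a vector bundle $\nu_l$ of rank $l$, with
\begin{equation}\label{detnu}
\det\nu_l=\det\Hom(V_{l-1},L)\otimes L .
\end{equation}
The off-diagonal entries in the $l$-th rows of $X_1$ and $X_2$, together with the $l$-th entry of $v$, define a $\sB$-equivariant section of $\nu_l$ transverse to the zero section. It vanishes exactly where $v$ generates a complement to $L$ in $V_l$, that is, on $U^{l-1}_k\setminus U_k^l$.

Consequently $\sB$ acts freely on $U_k^k$, and $\NN_k=U_k^k/\sB$ is the projective bundle of $\nu_k$ over $\NN_{k-1}\times\CC^2$. So $\NN_k$ is smooth and projective over $(\CC^2)^k$, of relative dimension $\dim\mathfrak n$. Representations of $\sB$ define vector bundles on $\NN_k$, and by \eqref{detnu} the relative canonical bundle is $(\det\mathfrak n\otimes\det V)^{-1}$.

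Let $\sK=\bigwedge^\bullet\mathfrak n^*$, in degrees $\le0$, be the Koszul complex of the section $[X_1,X_2]$ of $\mathfrak n$. The zero scheme of this section parametrises chains $Z_1\subset\cdots\subset Z_k\subset\CC^2$ of subschemes of lengths $1,\ldots,k$, and on it $V=\OO_{Z_k}$.

\begin{thm}\label{vanishing}
Let $M_k(j)=R\Gamma(\NN_k,\sK\otimes(V^*)^{\otimes j})$. Then $M_k(0)\cong P_k$. For $j\ge1$, $M_k(j)$ is quasi-isomorphic to a complex of finitely generated projective $P_k$-modules lying in degrees $0,\ldots,j-1$.
\end{thm}

The proof is in Appendix \ref{app}. We shall also use that $\Hilb^k(\CC^2)$ is irreducible of dimension $2k$ \cite{fogarty}. Its subschemes supported at a given point form an irreducible set of dimension $k-1$, in which the curvilinear ones are open and dense \cite{briancon}.

\section{Presenting \texorpdfstring{$\OO_{D^2(f)}$}{O(D2)} over \texorpdfstring{$\OO_{\CC^n}$}{O(Cn)}}\label{sect-two}

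In this section $f$ is finite and generically one-to-one, of any corank. Put $B=\OO_1$ and $C=B\otimes_{\OO_0}B$, a $B$-module through the first point $\bx_1$. Let $\mu\colon C\to B$ be the multiplication map and $I$ its kernel, so that $C=B\oplus I$.

Let $\delta_0,\ldots,\delta_n$ be the maximal minors of $\alpha$, with signs such that $(\delta_0,\ldots,\delta_n)\alpha=0$. By (M1), $\OO_2=C/(\delta)$. By Cramer's rule $\delta_jI=0$, so the ideal $(\delta)$ is spanned by the $\delta_j$ over $B$. The $\mu(\delta_j)$ are the maximal minors of $df$, and generate the ramification ideal $J\neq0$.

Put $h=\det\Lambda$ and $\lambda=\det f^*\Lambda^1_1$. Then $h$ is a reduced equation of the image, and $\lambda$ generates the conductor \cite[Lemma 3.3 and Theorem 3.4]{mond-pellikaan}. A theorem of Piene \cite{piene} says that the $f^*\partial_jh$ generate the product $\lambda J$ of the conductor and the ramification ideal.

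\begin{lem}\label{unit}
Let $\epsilon_j=g(\bx_2)^t\,\partial_j\Lambda(f(\bx_1))\,g(\bx_1)\in C$. There is a unit $b\in B$ such that $\delta_j=b\epsilon_j$ for all $j$.
\end{lem}

\begin{proof}
By symmetry $(f^*\Lambda)g=0$. The kernel of $f^*\Lambda$ has rank one, because $f$ is generically one-to-one, and $g_0=1$. So the kernel is $Bg$. Since $(\delta_j)_j$ is a syzygy of $f(\bx_2)-f(\bx_1)$, Lemma \ref{syz} gives $b\in B$ with $\delta_j=b\epsilon_j$ in $C$ for all $j$.

The adjugate of $f^*\Lambda$ is symmetric, has its columns in $Bg$, and has $\lambda$ as its first entry. It therefore equals $\lambda gg^t$. Differentiating the determinant gives
$$f^*\partial_jh=\lambda\,g^t(f^*\partial_j\Lambda)g=\lambda\,\mu(\epsilon_j).$$
By Piene's theorem the $\mu(\epsilon_j)$ generate $J$. Hence $J=bJ$, and $b$ is a unit by Nakayama's lemma.
\end{proof}

\begin{thm}\label{thm-theta}
The matrix $\Theta$ is injective, and presents $\OO_2$ over $B$ with respect to the generators $g_i(\bx_2)$.
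\end{thm}

\begin{proof}
By Lemma \ref{unit}, the relations among these generators are spanned by the columns of $f^*\Lambda$ and the vectors $f^*(\partial_j\Lambda)g$, $0\le j\le n$. Differentiating $(f^*\Lambda)g=0$ with respect to a source coordinate $t$ gives
\begin{equation}\label{diff}
\sum_{j=0}^n\frac{\partial f_j}{\partial t}\,f^*(\partial_j\Lambda)g+(f^*\Lambda)\frac{\partial g}{\partial t}=0 .
\end{equation}
Take $t=z_i$. By \eqref{form}, this expresses column $i$ of $f^*\Lambda$ in terms of the columns of $\Theta$, for $1\le i\le c$. The relation $(f^*\Lambda)g=0$ then does the same for column $0$. Finally, taking $t=u_l$ does the same for $f^*(\partial_{c+l}\Lambda)g$. So $\coker\Theta=\OO_2$.

The module $C$ has rank one and $(\delta)$ maps onto $J\ne0$, so $\OO_2$ is a torsion module. Hence the square matrix $\Theta$ is injective.
\end{proof}

\begin{example}
For $f=(x^2+ay,\ xy+bx+ey,\ y^2+dx,\ a,b,d,e)$ and $g=(1,x,y)^t$ we may take
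{\small
$$\Lambda=\begin{pmatrix}Y_1^2-Y_0Y_2+deY_0-adY_1+abY_2&dY_0-bY_1-eY_2&aY_2-bY_0-eY_1\\ dY_0-bY_1-eY_2&b^2+de-Y_2&Y_1+be-ad\\ aY_2-bY_0-eY_1&Y_1+be-ad&ab+e^2-Y_0\end{pmatrix}.$$}%
Here $c=2$ and $q=3$, so all three columns are replaced:
$$\Theta=\begin{pmatrix}de-y^2-by&2xy+bx+ey-ad&ab-x^2-ex\\ d&y-b&-x-e\\-y-b&x-e&a\end{pmatrix}.$$
\end{example}

\begin{thm}\label{thm-fitt}
For every finite map-germ $f\colon(\CC^n,0)\to(\CC^{n+1},0)$, the equality \eqref{fitt} holds for $i=1$ and $i=2$.
\end{thm}

\begin{proof}
Both sides commute with restriction from an unfolding, so we may assume that $f$ is stable. For an immersion both sides are the unit ideal, so we exclude this case. Since $f^*f_*\OO_{\CC^n}=C=B\oplus I$, the left side of \eqref{fitt} is $\Fitt_{i-1}(I)$. The module $I$ is presented by the symmetric matrix $f^*\Lambda^1_1$ \cite[Proposition 4.1]{am}.

By (M3), $J$ has codimension 2, so it has the Hilbert--Burch resolution $0\to B^n\xrightarrow{df}B^{n+1}\to J\to0$. By \eqref{diff} and Lemma \ref{unit}, the $\delta_j$ already satisfy the relations given by $df$ in $C$. So $\mu$ maps $(\delta)$ isomorphically onto $J$, and we obtain an exact sequence
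\begin{equation}\label{IJ}
0\to I\to\OO_2\to B/J\to0 .
\end{equation}
Thus $I$ and $\OO_2$ have the same length at each prime of height one. It follows that $(\det\Theta)=(\lambda)$, which is the case $i=1$.

Put $A=B/(\lambda)$. The generic points of $V(\lambda)$ are ordinary double points of $f$, so $A$ is reduced and $A\to\OO_2$ is birational. For $M=I$ or $\OO_2$, put $M^\vee=\Hom_A(M,A)=\Ext^1_B(M,B)$. Dualising \eqref{IJ} gives an exact sequence of $\OO_2$-modules
$$0\to\OO_2^\vee\to I^\vee\to\Ext^2_B(B/J,B)\to0 .$$
The last term is $\coker(df^t)=\Omega_{B/\OO_0}=I/I^2$, and is killed by $I$. So we obtain a surjection $I^\vee/(I\cdot I^\vee)\to I/I^2$.

The symmetry of $\Lambda^1_1$ gives an $A$-linear isomorphism $I^\vee\cong I$. It is $\OO_2$-linear, because both modules are torsion-free over $A$ and $A\to\OO_2$ is birational. Our surjection is therefore a surjection between isomorphic finite $B$-modules, and so is bijective. We conclude that
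\begin{equation}\label{omega}
\OO_2^\vee=I\cdot I^\vee\cong I^2 .
\end{equation}

Suppose that $M$ has a square presentation with determinant $\lambda$, up to a unit. Then $M^\vee$ is generated by the rows of the adjugate matrix. So $\Fitt_1(M)/(\lambda)$ is the ideal of $A$ generated by the values of all the maps $M\to A$. For $M=\OO_2$ it suffices to take values at $1$, since $\OO_2^\vee$ is an $\OO_2$-module. By \eqref{omega}, $\OO_2^\vee$ is spanned by the maps $d\mapsto\psi(ad)$ with $a\in I$ and $\psi\in I^\vee$. Their values at $1$ are the elements $\psi(a)$. Hence $\Fitt_1(\OO_2)=\Fitt_1(I)$.
\end{proof}

\section{Presenting \texorpdfstring{$\OO_{D^{k+1}(f)}$}{O(D(k+1))} over \texorpdfstring{$\OO_{D^k(f)}$}{O(Dk)}}

\subsection{Curvilinear points}
Let $f$ be stable, of any corank, and suppose that $D^k(f)\neq\emptyset$. Define $\FF_k$ as the kernel of $\OO_k^q\to\OO_{k+1}$. Define $\FF_k'$, $\Gamma$, $\KK_k$ and $\JJ_{k+1}$ as in the introduction, and regard all these modules as sheaves on $D^k(f)$.

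Let $\KK_k^\perp=(\im\Gamma)^*\subset\OO_k^q$ be the orthogonal complement of $\KK_k$. The columns of $\Lambda$ lie in $\KK_k$, so by symmetry $\Lambda$ kills $\KK_k^\perp$. This gives a complex
\begin{equation}\label{cx}
0\to\OO_k^q/\KK_k^\perp\xrightarrow{\ \Lambda\ }\KK_k\xrightarrow{\ g(\bx_{k+1})^t\ }\JJ_{k+1}\to0 .
\end{equation}

\begin{lem}\label{curv}
At a curvilinear point of $D^k(f)$, the module $\im\Gamma$ is free of rank $k$, the complex \eqref{cx} is exact, $\JJ_{k+1}\cong\OO_{k+1}$, and $\FF_k'=\FF_k$.
\end{lem}

\begin{proof}
The algebras $\coker\Lambda$ and $\OO_{k+1}$ are products over the points $x$ of the fibre. At one such point use the notation of (M2), and write $\phi_i-w_i=\varpi\psi_i$ in $\OO_k\{y\}$. The corresponding factors of $\coker\Lambda$ and $\OO_{k+1}$ are
$$C_x=\OO_k\{y\}/(\varpi\psi_0,\varpi\psi_1)\qquad\text{and}\qquad E_x=\OO_k\{y\}/(\psi_0,\psi_1).$$
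The ring $\OO_k$ is reduced and the $y_a$ are generically distinct. So an element of $\OO_k\{y\}$ that vanishes at every $y_a$ is divisible by $\varpi$. Therefore $\im\Gamma=\bigoplus_x\OO_k\{y\}/(\varpi)$ is free of rank $k$, and $\KK_k/\Lambda\OO_k^q=\bigoplus_x\varpi C_x$.

Multiplication by $\varpi$ identifies $E_x$ with $\varpi C_x$. By (M2), $\varpi$ is a non-zero-divisor in $E_x$ and generates $\JJ_{k+1}$ there. So $\KK_k/\Lambda\OO_k^q\to\JJ_{k+1}$ is bijective, and $\JJ_{k+1}\cong\OO_{k+1}$. The first map of \eqref{cx} is a map of free modules of rank $q-k$ with torsion cokernel, so it is injective.

By Lemma \ref{syz}, the image of $\FF_k'$ in $C_x$ is generated by the entries of the syzygies of the $n+1$ equations of the fibre product. These entries generate a Fitting ideal of the ideal of the fibre product, so we may change the equations. We take $(\bu'-\bu,\varpi\psi_0,\varpi\psi_1)$ in $\OO_k\{\bu',y\}$. By dimension, $\psi_0,\psi_1$ form a regular sequence or generate the unit ideal. So the syzygies are generated by the Koszul syzygies and $(0,\psi_1,-\psi_0)$. The image of $\FF_k'$ in $C_x$ is thus $(\psi_0,\psi_1)$, which is also the image of $\FF_k$.
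\end{proof}

\subsection{Germs of corank 2}

\begin{thm}\label{thm-cm}
Let $f\colon(\CC^n,0)\to(\CC^p,0)$, $n\le p$, be finite and of corank at most 2. If $D^k(f)$ has the expected dimension, then it is Cohen--Macaulay.
\end{thm}

\begin{proof}
It suffices to treat a stable unfolding $F$, because $D^k(f)$ is then cut out of $D^k(F)$ by a regular sequence. Stable germs are finitely determined and their unfoldings are trivial. So we may assume that $f$ is stable and has the following form.

Put $m=p-n+2$. The target is a vector space $W=W'\times W''$, where $W''$ consists of all $m$-tuples of polynomials of degree at most $k+2$ in $\bz\in\CC^2$. For $w=(w',w'')$ put $\phi_w(\bz)=\phi(w',\bz)+w''(\bz)$, where $\phi$ is a fixed polynomial map to $\CC^m$. The source is $\{(w,\bz):\phi_w(\bz)=0\}$, and $f$ is the projection to $W$, with fibres $X_w\subset\CC^2$. By interpolation:
\begin{itemize}
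\item[$(*)$] if $Z\subset\CC^2$ has length $\ell\le k+3$, the inclusion $Z\subset X_w$ imposes $m\ell$ independent affine-linear conditions on $w''$.
\end{itemize}

So $H=\{(w,Z)\in W\times\Hilb^k(\CC^2):Z\subset X_w\}$ is an affine bundle over $W'\times\Hilb^k(\CC^2)$. It is irreducible, and $Z$ is reduced at its generic point. Let $\Sigma\subset W\times(\CC^2)^k$ be the set of $(w,\bz_1,\ldots,\bz_k)$ such that $\sum\bz_a$ is the cycle of a subscheme of $X_w$. The quotient map from $(\CC^2)^k$ to the symmetric product is open, so the strict tuples are dense in $\Sigma$. Hence $\Sigma$ has codimension $mk$, and its germ at the origin is $D^k(f)$.

Lift the components of $\phi_w$ to non-commutative polynomials, and consider the section $\sigma=\phi_w(X_1,X_2)v$ of $V^m$ on $W\times\NN_k$. The common zero scheme $\mathcal Z$ of $[X_1,X_2]$ and $\sigma$ parametrises chains of subschemes of the fibres $X_w$. It maps properly to $\Sigma$. Where the $\bz_a$ are distinct, it maps isomorphically onto the scheme $\{\phi_w(\bz_a)=0\text{ for all }a\}$, which is smooth by $(*)$.

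Let $S$ be the analytic local ring of $W\times(\CC^2)^k$ at the origin, and let $\operatorname{Kos}(\sigma)$ be the Koszul complex of $\sigma$. For a vector bundle $E$ on $\NN_k$, put
$$\mathcal A(E)=S\otimes_{\CC[W]\otimes P_k}R\Gamma\bigl(W\times\NN_k,\ \sK\otimes\operatorname{Kos}(\sigma)\otimes E\bigr).$$
The terms of $\operatorname{Kos}(\sigma)$ are the bundles $\bigwedge^j(V^m)^*$, in degree $-j$, for $0\le j\le mk$. Each is a direct summand of a sum of copies of $(V^*)^{\otimes j}$. By Theorem \ref{vanishing}, the term with $j\ge1$ contributes to $\mathcal A(\OO)$ a complex of free modules in degrees $-j,\ldots,-1$, and the term with $j=0$ contributes $S$. Taking iterated mapping cones, we represent $\mathcal A(\OO)$ by a complex of finite free modules
$$0\to G_{mk}\to\cdots\to G_1\to S .$$

Its homology is supported on $\Sigma$, which has codimension $mk$. By the acyclicity lemma \cite[\S1.4]{bh}, it resolves a Cohen--Macaulay ring $S/\mathfrak a$ of codimension $mk$. Where the $\bz_a$ are distinct, $S/\mathfrak a$ agrees with $\OO_{\mathcal Z}$. So $S/\mathfrak a$ has support $\Sigma$ and is generically reduced. It is therefore reduced, and equals $\OO_k$.
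\end{proof}

\begin{rem}
For $k=q$ and $f$ stable of corank 2, $D^k(f)$ agrees up to a smooth factor with a germ of the isospectral Hilbert scheme. In that case the conclusion is a theorem of Haiman \cite{haiman1}.
\end{rem}

\begin{thm}\label{thm-sym}
Let $f\colon(\CC^n,0)\to(\CC^{n+1},0)$ be stable of corank at most 2, and suppose that $D^{k+1}(f)\ne\emptyset$. Then $D^k(f)$ is normal, $\FF_k$ is maximal Cohen--Macaulay and equals the reflexive hull of $\FF'_k$, and the sequence \eqref{sym} is exact.
\end{thm}

\begin{proof}
We may take $f$ as in the proof of Theorem \ref{thm-cm}, with $m=3$. We first show that the non-curvilinear locus has codimension at least 4 in $D^k(f)$.

The germ has corank 2 at $x\in X_w$ if and only if $X_w$ contains the subscheme $x^{(2)}$, of length 3, defined by $\mathfrak m_x^2$. Let $e$ be the length of $Z\cap x^{(2)}$. For $e=0,1,2,3$, the pairs $(Z,x)\in\Hilb^k(\CC^2)\times\CC^2$ form sets of dimension at most
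$$2k+2,\qquad 2k,\qquad 2k-1,\qquad 2k-4 .$$
For the last bound, $Z$ has a non-curvilinear component at $x$, of some length $\ell\ge3$. For fixed $x$, this component is unique if $\ell=3$, and depends on at most $\ell-2$ parameters otherwise. By $(*)$, the inclusion $Z\cup x^{(2)}\subset X_w$ imposes $3(3-e)$ more conditions than $Z\subset X_w$. The resulting codimensions are at least $7,6,4,4$, which proves the claim.

By (M2) and Theorem \ref{thm-cm}, $\OO_k$ is normal. Both $\OO_k$ and $\OO_{k+1}$ are Cohen--Macaulay, and their dimensions differ by one. So $\FF_k$ is maximal Cohen--Macaulay, and in particular reflexive. By Lemma \ref{curv} it is the reflexive hull of $\FF_k'$.

Next consider $\mathcal A(V^*)$. By Theorem \ref{vanishing}, the $j$-th term of $\operatorname{Kos}(\sigma)$ now contributes free modules in degrees $-j,\ldots,0$. As before, $\mathcal A(V^*)$ is a Cohen--Macaulay module of codimension $mk$. It is killed by $\mathfrak a$ generically, hence everywhere, so it is a maximal Cohen--Macaulay $\OO_k$-module.

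Over the curvilinear locus, the fibres embed locally in the $y$-axis, and chains of subschemes are given by the partial products of $\varpi$. So by (M2) the map $\mathcal Z\to D^k(f)$ is an isomorphism there, and $V$ restricts to $\im\Gamma$. The reflexive modules $\mathcal A(V^*)$ and $\KK_k^\perp=(\im\Gamma)^*$ thus agree outside codimension 2, and so are isomorphic. Hence $\KK_k^\perp$ is maximal Cohen--Macaulay.

At each prime in the non-curvilinear locus, $\OO_k^q/\KK_k^\perp$ therefore has depth at least 3. Elsewhere it is free and equals $\KK_k^*$. So it is reflexive, and equals $\KK_k^*$ everywhere. In particular the first map of \eqref{cx} is injective. As $\KK_k$ is reflexive, the cokernel of this map has depth at least 2 along the non-curvilinear locus, while $\JJ_{k+1}$ has depth at least 1 there. By Lemma \ref{curv}, the map from the cokernel to $\JJ_{k+1}$ is an isomorphism outside this locus. It is therefore an isomorphism.
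\end{proof}

\begin{rem}
In corank 1, with $g_i=y^i$, the module $\KK_k$ consists of the polynomials of degree less than $q$ divisible by $\varpi$. Their last $q-k$ coefficients are coordinates on $\KK_k$, and in these coordinates $\Lambda\colon\KK_k^*\to\KK_k$ has matrix $\Lambda^k_k$. Since $\JJ_{k+1}\cong\OO_{k+1}$, we recover \cite[Theorem 3.4]{am}, from which the main theorem of that paper follows by restriction.
\end{rem}

\section{Obstructions at the triple points}

\begin{prop}\label{prop-pd}
If $f$ is stable of corank $c\ge2$, then $\OO_3$ has infinite projective dimension over $\OO_2$.
\end{prop}

\begin{proof}
The ring $\OO_2$ is normal, by (M1)--(M3). For a finite $\OO_2$-module $M$, let $[M]$ be its determinant in the divisor class group. This class is additive on sequences that are exact in codimension one, and it vanishes if $M$ has a finite free resolution.

The non-curvilinear locus has codimension at least 5, so Lemma \ref{curv} gives
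$$[\OO_3]=[\JJ_3]=[\KK_2]-[\KK_2^*]=2[\KK_2]=-2[\im\Gamma].$$
The differences $g_i(\bx_1)-g_i(\bx_2)$ generate the ideal $I\subset\OO_2$ of \eqref{IJ}, so $\im\Gamma\cong\OO_2\oplus I$. By \eqref{omega}, $I^2$ is a canonical module of $\OO_2$, hence a divisorial ideal. If $[\OO_3]=0$, then $I^2$ is principal. So $I$ is invertible, and hence principal. But $I/I^2=\Omega_{\OO_1/\OO_0}$ needs $c\ge2$ generators.
\end{proof}

The next proof constructs a weakly holomorphic function on $D^3(f)$ whose restriction to the small diagonal is not holomorphic. The small diagonal is related to the $A_2$ locus, whose singularities Kolokolnikova \cite{kolokolnikova} showed need not be rational.

\begin{thm}\label{thm-notcm}
If $f\colon(\CC^n,0)\to(\CC^{n+1},0)$ is stable of corank at least 3, then $D^3(f)$ is not Cohen--Macaulay.
\end{thm}

\begin{proof}
\emph{Reduction to quadratic maps.} Call a quadratic map $\beta_0\colon\CC^3\to\CC^4$ \emph{general} if its components are linearly independent and the first three form a regular sequence. The first three then define a Gorenstein algebra with Hilbert function $(1,3,3,1)$, whose socle lies in the ideal generated by the fourth. So the components of $\beta_0$ generate an ideal containing $\mathfrak m^3$.

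The 2-jets of corank 3 whose intrinsic second derivative is general, in suitable coordinates, are dense among the 2-jets of corank at least 3. The 2-jet extension of $f$ is transverse to the contact orbits. So there are points arbitrarily near $0$ at which $f$ has local algebra $\CC\{z\}/(\beta_0)$, for some general $\beta_0$.

The Cohen--Macaulay locus is open. By Mather's classification, a stable germ is determined up to trivial unfolding by its local algebra and by $p-n$. We may therefore assume that $f$ is the germ at $(0,\beta_0,0)$ of
$$(L,\beta,z)\mapsto\bigl(L,\ \beta,\ Lz+\beta(z)\bigr),$$
where $L\colon\CC^3\to\CC^4$ is linear and $\beta$ is quadratic. This germ is stable, since $\mathfrak m^3\subset(\beta_0)$. We write $\beta(z)=\beta(z,z)$ with $\beta$ symmetric bilinear.

Suppose that $D^3(f)$ is Cohen--Macaulay. By (M2) and (M3) it is then normal, and its small diagonal has codimension at least 2.

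\emph{A function on $D^3(f)$.} Let $(z_1,z_2,z_3)$ be a strict triple. Put $A_i=L+2\beta(z_i,\cdot)$, and put $a_l=\beta(z_i-z_j)$ whenever $\{i,j,l\}=\{1,2,3\}$. Taylor's formula gives
\begin{equation}\label{taylor}
A_i(z_j-z_i)=-a_l .
\end{equation}
Since $\beta$ has no non-trivial zero, \eqref{taylor} shows that the three points are not collinear. Consider the quadratic form on $\CC^3$
$$\Phi(w)=\sum_{i<j}\det(A_iw,\,A_jw,\,a_i,\,a_j),$$
which is symmetric in the three points. For $t=z_2-z_1$, \eqref{taylor} gives $A_1t=-a_3$, $A_2t=a_3$ and $A_3t=a_2-a_1$. Write $[\xi]=\det(\xi,a_1,a_2,a_3)$. The terms $\{1,2\}$, $\{1,3\}$ and $\{2,3\}$ contribute $[A_1w]+[A_2w]$, $-[A_1w]$ and $-[A_2w]$ to the derivative of $\Phi$ at $w$ in the direction $t$. So $t$ lies in the radical of $\Phi$. By symmetry, so does $s=z_3-z_1$. Hence
$$\Phi(w)=\varphi\cdot\det(t,s,w)^2$$
for a holomorphic function $\varphi$ on the set of strict triples.

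Let a strict triple approach a point with $z_1=z_2\ne z_3$. Then $a_3=O(|t|^2)$, while $A_1-A_2$ and $a_1-a_2$ are $O(|t|)$. So $\Phi=O(|t|^2)$. By \eqref{taylor}, $A_1t/|t|\to0$, whereas $A_1s$ stays away from $0$. So $t/|t|$ stays away from the line $\CC s$, and $|\det(t,s,w)|/|t|$ is bounded below for a suitable unit vector $w$. Thus $\varphi$ is locally bounded outside the small diagonal. By normality it is holomorphic on $D^3(f)$.

Set $\beta=\beta_0$ and $z_1=0$. The set of strict triples is invariant under simultaneous scaling of $(L,z_2,z_3)$, and $\varphi$ is homogeneous of degree 2. Taking the quadratic part of a power series for $\varphi$, we obtain a quadratic form $\Pi(L,z_2,z_3)$ that equals $\varphi$ on all these triples.

\emph{A limit.} Let $(u,b,w)$ be a basis of $\CC^3$ of determinant 1, with dual basis $(u^*,b^*,w^*)$, and let $\ell\in\CC^4$. For $\varepsilon\neq0$ we obtain a strict triple by setting
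\begin{gather*}
z_2=\varepsilon u+\varepsilon^2b,\qquad z_3=-\varepsilon u+\varepsilon^2b,\\
Lu=-2\varepsilon^2\beta(u,b),\qquad Lb=-\beta(u)-\varepsilon^2\beta(b),\qquad Lw=\ell .
\end{gather*}
Put $E=\beta(u)\wedge\beta(u,b)$ and $E'=\ell\wedge\beta(u,w)$. For $(i,j)=(2,3),(3,1),(1,2)$, the leading terms are as follows:
$$a_i\wedge a_j:\quad 4\varepsilon^5E,\ -8\varepsilon^5E,\ -8\varepsilon^5E;\qquad\quad A_iw\wedge A_jw:\quad -4\varepsilon E',\ 2\varepsilon E',\ 2\varepsilon E' .$$
So $\Phi(w)=-48\varepsilon^6E'\wedge E+O(\varepsilon^7)$, while $\det(z_2,z_3,w)^2=4\varepsilon^6$. Letting $\varepsilon\to0$, and writing $\Pi_0(L)=\Pi(L,0,0)$, we find
\begin{equation}\label{limit}
\Pi_0\bigl(\ell\otimes w^*-\beta(u)\otimes b^*\bigr)=-12\det\bigl(\ell,\beta(u,e_1),\beta(u,e_2),\beta(u,e_3)\bigr).
\end{equation}

The right side is linear in $\ell$, so $\Pi_0(\ell\otimes w^*)=0$. Thus $\Pi_0$ vanishes on all matrices of rank one, and is a linear combination of $2\times2$ minors. Write $\beta^1,\ldots,\beta^4$ for the components of $\beta$. Since $b^*\wedge w^*=\det(u,\cdot,\cdot)$, the minors of the matrix on the left of \eqref{limit} are $\pm(\ell_i\beta^j(u)-\ell_j\beta^i(u))u_r$.

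Take $\ell=(0,0,0,1)$. The left side of \eqref{limit} is then a polynomial in $u$ belonging to the ideal $(\beta^1,\beta^2,\beta^3)$. The right side is a non-zero multiple of the Jacobian determinant of $\beta^1,\beta^2,\beta^3$. This determinant generates the socle of the complete intersection $\CC[u]/(\beta^1,\beta^2,\beta^3)$ \cite{scheja-storch}, so it does not belong to the ideal. This is a contradiction.
\end{proof}

\subsection{Proof of the main theorem}\label{sect-main}
Part (i) is Theorem \ref{thm-theta}.

For (ii), the two spaces are Cohen--Macaulay by Theorem \ref{thm-cm}, and the stable case is Theorem \ref{thm-sym}. In general, let $F$ be a stable unfolding of $f$. The dimension hypothesis makes the unfolding parameters a regular sequence on both $\OO_{D^k(F)}$ and $\OO_{D^{k+1}(F)}$. So the sequence for $F$ remains exact on restriction to $f$, and its kernel remains maximal Cohen--Macaulay.

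Part (iii) follows from Proposition \ref{prop-pd} and Theorem \ref{thm-notcm}. Indeed, $\OO_2$ is Cohen--Macaulay, so if $\FF_2$ were maximal Cohen--Macaulay, then $\OO_3$ would have depth $n-2=\dim\OO_3$. \qed

\appendix
\section{Proof of the vanishing theorem}\label{app}

We keep the notation of Section \ref{sect-flags}. The model for Theorem \ref{vanishing} is Haiman's vanishing theorem \cite{haiman2} for tensor powers of the tautological bundle. The use of weights to compute local cohomology along unstable strata is due to Teleman \cite{teleman}; see also \cite{hl}.

We need one deep result, the acyclicity of Ginzburg's DG resolution of the normalised isospectral commuting variety (\cite{ginzburg}, summarised there in \S1.4):
\begin{itemize}
\item[(G)] The derived direct image of $\sK$ under $GL_k\times_{\sB}\mathfrak b^2\to\mathfrak{gl}_k^2$ is a coherent sheaf $\mathcal R$, concentrated in degree $0$.
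\end{itemize}
By construction, $\mathcal R$ is supported on the commuting pairs.

Fix $j\ge0$, and write $R\Gamma_{\sB}$ for the derived $\sB$-invariants of $R\Gamma$. For $0\le l\le k$ put
$$\mathcal G=\sK\otimes(\det V)^{-1}\otimes V^{\otimes j},\qquad N_k^l=R\Gamma_{\sB}(U_k^l,\mathcal G).$$
These are complexes of $P_k$-modules. The dual of $\sK$ is $\sK\otimes\det\mathfrak n\,[-\dim\mathfrak n]$. So Grothendieck duality for $\NN_k\to(\CC^2)^k$ gives
\begin{equation}\label{dual}
M_k(j)\cong R\Hom_{P_k}(N_k^k,P_k).
\end{equation}

\begin{lem}\label{ends}
The complex $N^0_k$ is concentrated in degree $0$, and is zero if $k>j$. For $k\ge1$ we have $H^i(M_k(j))=0$ for all $i\ge k$.
\end{lem}

\begin{proof}
By (G),
$$N_k^0=\bigl(\Gamma(\mathcal R)\otimes\Sym V^*\otimes(\det V)^{-1}\otimes V^{\otimes j}\bigr)^{GL_k}.$$
Scalar matrices act trivially on $\Gamma(\mathcal R)$, so only $\Sym^{j-k}V^*$ contributes. This proves the first assertion.

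The variety $\NN_k$ maps to the quotient by $GL_k$ of the space of cyclic triples in $\mathfrak{gl}_k^2\times V$. By (G), the derived direct image of $\sK\otimes(V^*)^{\otimes j}$ is a coherent sheaf in degree $0$, supported on $\Hilb^k(\CC^2)$. The Hilbert--Chow map is proper, with affine target and fibres of dimension at most $k-1$. This proves the second assertion.
\end{proof}

\begin{lem}\label{pascal}
For $1\le l\le k$ there is an exact triangle of complexes of $P_k$-modules
$$N_k^{l-1}\to N_k^l\to N_{k-1}^{l-1}\otimes\CC[\bz_l]\xrightarrow{+1},$$
in which $N_{k-1}^{l-1}$ is taken in the variables $\bz_a$ with $a\ne l$.
\end{lem}

\begin{proof}
Let $Z=U_k^{l-1}\setminus U^l_k$. We must show that the equivariant cohomology of $\mathcal G$ on $U_k^{l-1}$ with supports in $Z$ is $N_{k-1}^{l-1}\otimes\CC[\bz_l]\,[-1]$.

The subvariety $Z$ is smooth of codimension $l$, with normal bundle $\nu_l$. So the local cohomology sheaves $\mathcal H^i_Z(\OO)$ vanish for $i\ne l$, and $\mathcal H^l_Z(\OO)$ has an exhaustive increasing filtration with quotients $\Sym^a\nu_l\otimes\det\nu_l$, $a\ge0$.

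Let $V'=\langle e_i:i\ne l\rangle$, and identify $L$ with $\CC e_l$. Let $Z_0\subset Z$ be the set where $V'$ contains $v$ and is stable under $X_1$ and $X_2$. Let $\sB'\subset\sB$ be the stabiliser of $V'$. At a point of $Z$, the vector $v$ generates a complement to $L$ in $V_l$, and $\sB$ permutes these complements transitively. Hence $Z=\sB\times_{\sB'}Z_0$, and the $a$-th quotient contributes
\begin{equation}\label{piece}
R\Gamma_{\sB'}\bigl(Z_0,\ \mathcal G\otimes\Sym^a\nu_l\otimes\det\nu_l\bigr)[-l].
\end{equation}

Let $\gamma\cong\CC^*$ be the subgroup that scales $e_l$, let $\sB_{k-1}$ be the lower triangular group of $V'$, and put $\mathfrak u=\Hom(L,V_{>l})$. Then
$$Z_0=U^{l-1}_{k-1}\times\CC^2\times\mathfrak u^2,\qquad \sB'=(\sB_{k-1}\times\gamma)\ltimes(1+\mathfrak u).$$
To compute \eqref{piece}, we push forward along $\mathfrak u^2$, form the Lie algebra cochain complex of $\mathfrak u$, take the part of $\gamma$-weight zero, and apply $R\Gamma_{\sB_{k-1}}$ on $U^{l-1}_{k-1}\times\CC^2$. The $\gamma$-weights of the factors are as follows.
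\begin{itemize}
\item The functions on $\mathfrak u^2$ and the cochains $\bigwedge^\bullet\mathfrak u^*$ have weights $\ge0$. Only the constants have weight $0$.
\item The bundle $V^{\otimes j}$ has weights $\ge0$, and its part of weight $0$ is $V'^{\otimes j}$.
\item The bundle $(\det V)^{-1}=(\det V')^{-1}\otimes L^{-1}$ has weight $-1$.
\item The bundle $\Sym^a\nu_l\otimes\det\nu_l$ has weight $a+l$.
\item We have $\mathfrak n=\mathfrak n_{k-1}\oplus\Hom(V_{l-1},L)\oplus\mathfrak u$, with weights $0,1,-1$. So $\sK$ has weights $\ge1-l$, and its part of weight $1-l$ is
$$\sK_{k-1}\otimes\det\Hom(V_{l-1},L)^{-1}\,[l-1],$$
where $\sK_{k-1}$ is the Koszul complex of the commutator on $V'$.
\end{itemize}
The lowest weights add up to $a$. So \eqref{piece} vanishes for $a>0$, and for $a=0$ only the lowest weight part of each factor survives. By \eqref{detnu} the extra line bundles cancel. What remains is $\sK_{k-1}\otimes(\det V')^{-1}\otimes V'^{\otimes j}$ on $U^{l-1}_{k-1}\times\CC^2$, shifted by $(l-1)-l=-1$, as required.
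\end{proof}

\begin{proof}[Proof of Theorem \ref{vanishing}]
By Lemmas \ref{ends} and \ref{pascal} and induction, every $N_k^l$ is a module, and the triangles are short exact sequences. Hence $N_k^0\subset N_k^k$, and $N_k^k/N^0_k$ has a finite filtration with quotients $N^0_s\otimes_{P_s}P_k$, where $s<k$. Here $P_s\subset P_k$ is generated by the coordinates of some $s$ of the points $\bz_a$. All these modules are finitely generated, because $N^k_k$ is.

Suppose that $j=0$. Then $N_0^0=\CC$ and $N^0_s=0$ for $s>0$. By induction, $N_k^l=0$ for $l<k$ and $N_k^k=P_k$. So $M_k(0)\cong P_k$ by \eqref{dual}.

Suppose that $j\ge1$, so that $N^0_0=0$. We claim that $\pd N^0_k\le k-1$ for $k\ge1$. By \eqref{dual} and Lemma \ref{ends}, $\pd N_k^k\le k-1$. By induction on $k$, the quotient $N_k^k/N_k^0$ is zero or has projective dimension at most $k-2$. The claim follows.

Finally, $N_s^0=0$ for $s>j$. So every module occurring in the filtration of $N_k^k$ has projective dimension at most $j-1$, and therefore $\pd N^k_k\le j-1$. Dualising a projective resolution and using \eqref{dual} proves the theorem.
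\end{proof}

\end{document}
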